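\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eff}{\operatorname{eff}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Spec}{\mathcal R}
\newcommand{\GG}{\mathbb G}

\title{The regularity threshold of $F$-irregular graphs\\ is polynomial in the maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $F$-irregular if no two of its vertices lie in the same number of copies of $F$. Zhang proved that every connected non-star $F$ has $r$-regular $F$-irregular hosts for all $r$ beyond some threshold, and asked for an effective bound. We show that the threshold lies between $\Delta$ and $\Delta^C$, where $\Delta$ is the maximum degree of $F$ and $C$ is an absolute constant. Thus patterns of bounded degree, however large, have irregular hosts of bounded degree. For patterns of large diameter, we switch edges at the greatest distance from which they can affect a rooted count, and control their effect $p$-adically. For the remaining patterns, a product construction gives a threshold polynomial in the order of $F$.
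\end{abstract}

\section{Introduction}\label{sec:intro}
The \emph{$F$-degree} $d_F^G(v)$ is the number of subgraphs of $G$, not necessarily induced, that contain $v$ and are isomorphic to $F$. The host $G$ is \emph{$F$-irregular} if $d_F^G$ is injective. Throughout, $F$ is a finite connected graph of order $h\ge3$, maximum degree $\Delta$ and diameter $D$.

The \emph{regularity spectrum} $\Spec(F)$ is the set of $r$ for which some finite connected $r$-regular graph on at least $h$ vertices is $F$-irregular. Zhang~\cite{Z} proved that it is empty for stars and cofinite for all other patterns, and asked for the missing degrees to be determined or bounded effectively. For a non-star $F$, define the \emph{regularity threshold}
\[
 r_F=\min\{s:\ r\in\Spec(F)\text{ for every integer }r\ge s\}.
\]
An irregular host contains $F$, so $r_F\ge\Delta$. It must also exhibit at least $h$ different $F$-degrees, and the known general constructions achieve this with vertices of degree at least $h-1$. We show that the order of the pattern plays no role in the bound.

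\begin{theorem}[Polynomial regularity threshold]\label{thm:main}
There is an absolute constant $C$ such that every connected non-star graph $F$ of maximum degree $\Delta$ has a finite connected $r$-regular $F$-irregular host for every integer $r\ge\Delta^C$. Hence
\[
 \Delta\le r_F\le\Delta^C .
\]
\end{theorem}

This determines $\log r_F$ up to an absolute constant factor for each individual pattern. The constant is effective, though large.

\begin{corollary}[Bounded-degree patterns]\label{cor:bounded}
A class of connected non-star patterns has bounded regularity threshold if and only if it has bounded maximum degree. In particular, one threshold serves all paths on at least four vertices, all cycles and all connected cubic graphs.
\end{corollary}
\begin{proof}
Apply the two inequalities in Theorem~\ref{thm:main}.
\end{proof}

Theorem~\ref{thm:main} combines two constructions.

\begin{theorem}[Large diameter]\label{thm:large}
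There is an absolute constant $C_1$ such that $r\in\Spec(F)$ whenever $D\ge10^7$ and $r\ge\Delta^{C_1}$.
\end{theorem}

\begin{theorem}[Threshold polynomial in the order]\label{thm:order}
There is an absolute constant $C_2$ such that, for every non-star $F$ and every $r\ge h^{C_2}$, there is an $r$-regular $F$-irregular graph of diameter two and order $r+O(r^{5/7})$. The implied constant is absolute.
\end{theorem}

For comparison, the hosts in~\cite{Z} have order $r+o(r)$ for fixed $F$, and order $r+O(r^{0.829\ldots})$ for $K_3$ and $P_4$.

\subsection{Related work}
Chartrand, Holbert, Oellermann and Swart~\cite{CHOS} conjectured that every connected pattern on at least three vertices has an irregular host. Proofs were given by Dovzhenok and Filuta~\cite{DF} and by Schreib~\cite{Sch}. Their hosts contain cliques on at least $h$ vertices. We know of no earlier bound on the degree of a host in terms of $\Delta$ alone, even when the host need not be regular.

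The question of regular hosts goes back to Chartrand, Erd\H{o}s and Oellermann~\cite{CEO}, in the case of triangles. Examples were found in~\cite{Ste,HKS}, and the results of~\cite{HKS,HKS8,ZK3} give $r_{K_3}=9$. The closest work is Zhang's classification~\cite{Z}, whose threshold for a general pattern is unspecified. Our proof of Theorem~\ref{thm:order} follows that paper in expanding $F$-degrees in the complement of a sparse graph, with shortest cycles and contracted four-vertex paths as leading terms. It also uses two families of finite graphs from~\cite{Z}, stated in Lemma~\ref{lem:seeds}.

The proof of Theorem~\ref{thm:large} is independent of those results, but adapts several familiar ideas. Lemma~\ref{lem:fixed} refines the reduction by automorphisms of prime order used by Faben and Jerrum~\cite{FJ}. The finite cover in Lemma~\ref{lem:finite} uses the method of Margulis~\cite{Mar}. Section~\ref{sec:site} uses symmetrization as in Minsky and Papert~\cite{MP}, and Fourier anticoncentration in the manner of Hal\'asz~\cite{Hal}.

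\subsection{Proof strategy}
In a regular graph, an edge can affect the $F$-degree of $u$ only within a certain distance, the \emph{reach} of $F$. An edge at exactly this distance has no effect on vertices behind $u$, and its effect on $u$ does not depend on the graph behind $u$. We build a host in which, for every pair $u,v$, many edges are placed in this way with $v$ behind $u$. We then switch edges at random. Two difficulties arise.

First, an edge creates copies of $F$ by closing cycles, but also destroys copies by making branches of $F$ collide. The two effects might cancel. We choose a small witness whose effect has the least possible $p$-adic valuation, and attach everything else in multiples of $p$. This preserves the valuation.

Second, a union bound over all pairs needs a collision probability below $n^{-2}$, where the order $n$ of the host is not bounded in terms of $r$. We keep $n$ at $p^{O(D)}$, with $p$ a very small power of $r$. The switches produce a much larger multiple of $D$ different valuations, and each valuation gains a factor $1/p$.

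Sections~\ref{sec:reach}--\ref{sec:random} prove Theorem~\ref{thm:large}, and Section~\ref{sec:order} proves Theorem~\ref{thm:order}. Section~\ref{sec:proof} combines them. We write $[k]=\{1,\ldots,k\}$, with $[0]=\varnothing$.

\section{Rooted counts and the reach of a pattern}\label{sec:reach}
In Sections~\ref{sec:reach}--\ref{sec:random} we assume $D\ge3$ and $r\ge4\Delta$. Let $J$ be a graph of maximum degree at most $r$, possibly infinite or disconnected. Its \emph{completion} $\widehat J$ is the $r$-regular graph obtained by attaching infinite trees. For a vertex $u$ and an edge $e=yz$ of $J$, put
\[
 \Phi(J,u)=d_F^{\widehat J}(u),\qquad
 \eff(J,u,e)=\Phi(J,u)-\Phi(J-e,u),
\]
and $\sigma_J(u,e)=\dist_J(u,y)+\dist_J(u,z)$. Both $\Phi$ and $\eff$ depend only on the ball of radius $D$ about $u$.

The \emph{reach} $\rho$ is the maximum of $\sigma_T(u,e)$ over all simple homomorphic images $T$ of $F$, all vertices $u$ of $T$, and all edges $e$ on a cycle of $T$. Take a geodesic $x_0\cdots x_D$ in $F$ and identify $x_D$ with $x_{D-3}$. The vertex $x_0$ and the edge $x_{D-2}x_{D-1}$ show that
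\begin{equation}\label{eq:rho}
 \rho\ge2D-4.
\end{equation}
Call a triple $(J,u,e)$ \emph{remote} if $\sigma_J(u,e)\ge\rho$.

We use the following description of completions. Let $I'\subseteq I$ both contain $u$. The component of $u$ in $\widehat{I'}$ covers the component of $u$ in $\widehat I$. A closed walk at $u$ lifts to a closed walk exactly when cancelling backtracks reduces it to a walk in $I'$. Thus embeddings $F\to\widehat{I'}$ sending $o$ to $u$ correspond bijectively to homomorphisms $\phi:F\to\widehat I$ that send $o$ to $u$ and have an injective lift. Whether $\phi$ has such a lift depends only on which closed walks of $\phi(F)$ stay closed, and hence only on $I'\cap\phi(F)$.

\begin{lemma}[Core expansion]\label{lem:core}
There are integers $\beta(I,u)$, depending only on the isomorphism type of the rooted graph $(I,u)$, such that
\begin{equation}\label{eq:core}
 \Phi(J,u)=\sum_I\beta(I,u),\qquad
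 \eff(J,u,e)=\sum_{I\ni e}\beta(I,u),
\end{equation}
where $I$ runs over the finite connected subgraphs of $J$ containing $u$. If $\beta(I,u)\ne0$, then:
\begin{enumerate}
\item[(i)] $I$ has diameter at most $D$ and no leaf other than $u$;
\item[(ii)] $\sigma_I(u,e)\le\rho$ for every edge $e$ of $I$;
\item[(iii)] if $\sigma_I(u,e)=\rho$, then $\sigma_I(x,e)\le\rho$ for every vertex $x$ of $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Regard edge sets as graphs containing $u$, and define
\[
 \beta(I,u)=\sum_{I'\subseteq I}(-1)^{|I\setminus I'|}\Phi(I',u).
\]
If $I$ has an edge outside the component of $u$, or an edge ending in a leaf other than $u$, then that edge does not affect any $\Phi(I',u)$. In this case $\beta(I,u)=0$. By the lifting description, a homomorphism $\phi:F\to\widehat I$ contributes zero to the alternating sum unless its image contains $I$. So if $\beta(I,u)\ne0$, then $I\subseteq T\subseteq\widehat I$ for some homomorphic image $T$ of $F$. Distances between vertices of $I$ are the same in $I$ and in $T$, which gives (i). M\"obius inversion in the ball of radius $D$ now gives~\eqref{eq:core}.

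If $e$ lies on a cycle of $I$, then $\sigma_I(x,e)\le\rho$ for every $x$, by the definition of $\rho$. If $e$ is a bridge, then by (i) its side away from $u$ contains a cycle. Edges of that cycle have larger $\sigma_I(u,\cdot)$, so $\sigma_I(u,e)<\rho$. This proves (ii) and (iii).
\end{proof}

\begin{lemma}[The reach is attained]\label{lem:attained}
Some remote triple has nonzero effect.
\end{lemma}
\begin{proof}
Suppose first that $\sigma_F(o,e)\ge\rho$ for a vertex $o$ and a cycle edge $e$ of $F$. The completion of $F-e$ has smaller cycle rank than $F$, so it contains no copy of $F$. Thus $\eff(F,o,e)>0$.

We may therefore assume the following.
\begin{itemize}
\item[$(*)$] If $\sigma_F(o,e)\ge\rho$, then $e$ is a bridge of $F$ whose side away from $o$ is a tree.
\end{itemize}
Choose an image $T=\phi(F)$, a vertex $u$ of $F$ and a cycle edge $e$ of $T$ with $\sigma_T(\phi(u),e)=\rho$. Orient $e$. The edges of $F$ mapped to $e$ are bridges, by $(*)$. Hence there is an integer function $\eta$ on $V(F)$ that increases by one along each of them and is constant along all other edges. It cannot be constant on the fibers of $\phi$, because $T-e$ is connected. Choose $x,x'$ with $\phi(x)=\phi(x')$ and $\eta(x)\ne\eta(x')$. A shortest path between them has length at least three and contains an edge $e'$ mapped to $e$.

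Let $J$ be obtained from $F$ by identifying $x$ and $x'$. It has maximum degree at most $2\Delta$, and $e'$ lies on a cycle of $J$. Since $J$ maps to $T$, the triple $(J,u,e')$ is remote. Consider any homomorphism $F\to\widehat J$ sending a vertex $o$ to $u$. By $(*)$, no non-backtracking closed walk at $o$ uses an edge mapped to $e'$. So the homomorphism lifts to $\widehat{J-e'}$, and embeddings lift to embeddings. The noninjective quotient map $F\to J$ also lifts to an embedding, because the cycle through $e'$ does not stay closed. Therefore $\eff(J,u,e')<0$.
\end{proof}

\section{Vertex splitting and reduction modulo a prime}\label{sec:split}
The maximum degree of the pattern enters through the following identity.

\begin{lemma}[Splitting identity]\label{lem:split}
Let $zx_1,\ldots,zx_k$ be distinct edges of $J$, with $k>2\Delta$. For $X\subseteq[k]$, form $J_X$ by adding a vertex $z'$ and replacing $zx_i$ by $z'x_i$ for $i\in X$. Then, for every $u\in V(J)$,
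\[
 \sum_{X\subseteq[k]}(-1)^{|X|}\Phi(J_X,u)=0.
\]
\end{lemma}
\begin{proof}
Take the disjoint union of $\widehat J$ and an $r$-regular tree containing edges $z't_1,\ldots,z't_k$. Replacing $zx_i,z't_i$ by $z'x_i,zt_i$ for $i\in X$ gives $\widehat{J_X}$. On this common vertex set, a copy of $F$ has at most $2\Delta$ edges at $z$ or $z'$. So for some $i$ its presence does not depend on whether $i\in X$, and it contributes zero.
\end{proof}

If $e$ is not among the moved edges, the same identity holds for $\eff(J_X,u,e)$. Splitting does not decrease distances, so it preserves remoteness.

Fix a prime $p>2\Delta$, and write $\nu$ for the $p$-adic valuation. Let $\nu_0$ be the minimum of $\nu(\eff(J,u,e))$ over all remote triples. It is finite by Lemma~\ref{lem:attained}.

\begin{lemma}[A small witness]\label{lem:witness}
There is a connected graph $H$ of diameter at most $D$ and maximum degree at most $2\Delta+1$, with a vertex $o$ and an edge $e$, such that $\sigma_H(o,e)=\rho$ and
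\[
 \nu(\eff(H,o,e))=\nu_0,\qquad \nu(\eff(H-X,o,e))>\nu_0
\]
for every nonempty $X\subseteq E(H)\setminus\{e\}$.
\end{lemma}
\begin{proof}
Start with a finite remote triple of valuation $\nu_0$. If a vertex has degree above $2\Delta+1$, apply Lemma~\ref{lem:split} to $2\Delta+1$ of its edges other than $e$. Some $J_X$ with $X\ne\varnothing$ again has valuation $\nu_0$, and its total excess of degrees over $2\Delta+1$ is smaller. Repeating this gives maximum degree at most $2\Delta+1$.

Among such triples choose $(H,o,e)$ with fewest edges and no isolated vertices. Every proper subgraph containing $o$ and $e$ has effect divisible by $p^{\nu_0+1}$. By~\eqref{eq:core} and induction, the same holds for its coefficient $\beta$. Hence $H$ is connected and $\beta(H,o)\ne0$. Lemma~\ref{lem:core} gives the remaining assertions.
\end{proof}

\begin{lemma}[Reduction to the fixed subgraph]\label{lem:fixed}
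Let $(J,u,e)$ be remote, and let $\gamma$ be an automorphism of $J$ of order $p$ fixing $u$ and both ends of $e$. If $J^\gamma$ is the subgraph induced by the fixed vertices, then
\[
 \eff(J,u,e)\equiv\eff(J^\gamma,u,e)\pmod{p^{\nu_0+1}}.
\]
\end{lemma}
\begin{proof}
We may restrict to a finite ball about $u$. An edge from a fixed vertex $z$ to a moved vertex has an orbit of $p$ edges at $z$. Apply Lemma~\ref{lem:split} to them. The sets $X$ other than $\varnothing$ and $[p]$ fall into $\gamma$-orbits of size $p$. The terms in one orbit are equal and divisible by $p^{\nu_0}$. Since $p$ is odd, it follows that
\[
 \eff(J,u,e)\equiv\eff(J_{[p]},u,e)\pmod{p^{\nu_0+1}}.
\]
The map $\gamma$ remains an automorphism, fixing the new vertex. Repeat this for every orbit of edges leaving $J^\gamma$. At the end $J^\gamma$ is a union of components, and the other components are irrelevant.
\end{proof}

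\section{Regular assemblies}\label{sec:assembly}
Assume now the hypotheses of Theorem~\ref{thm:large}. Choose a prime $p$ with $r^{10^{-9}}\le p\le2r^{10^{-9}}$, and set
\begin{gather*}
 m=2p+1,\qquad b=m^{10},\qquad f=m^{2000},\qquad a=10^8,\\
 \ell=\lceil0.9D\rceil,\qquad K=\lfloor D/30\rfloor,\qquad S=aK.
\end{gather*}
We take $C_1$ large enough that
\begin{equation}\label{eq:sizes}
 p\ge(20\Delta)^a,\qquad m^{2a}\le\sqrt r.
\end{equation}
Every power of $m$ is congruent to $1$ modulo $2p$. Let $r_0\equiv r\pmod{2p}$ with $2p\le r_0<4p$, and let $(H,o,e)$ be as in Lemma~\ref{lem:witness}.

Every vertex of the host will play the role of $o$ in many copies of $H$. To make this possible in a finite graph, the copies merge as they approach $e$. Dense bipartite pieces raise the degree to $r$.

\subsection{The template}
Attach trees to $H$ to make it $r_0$-regular, and take the ball of radius $5D$ about $o$. Take $r_0$ copies of this ball and join the copies of each leaf in a clique. The result is an $r_0$-regular graph $\Theta$ of order at most $r_0^{5D+2}$, with $H$ in its first ball. Its \emph{level} $L_i$ is the set of vertices at distance $i$ from $o$, so $|L_i|\le r_0^i$.

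Write $e=y_0z_0$, with $y_0$ no farther from $o$ than $z_0$. By~\eqref{eq:rho}, the level of $y_0$ is at least $D-2$. On a shortest path from $o$ to $y_0$, choose disjoint edges $y_kz_k$ for $k\in[K]$, within levels $\ell+1,\ldots,D-3$ and with $y_k$ nearer to $o$. In the attached trees choose \emph{spare edges} $y'_kz'_k$ for $0\le k\le K$, between levels $3D$ and $3D+1$ and pairwise at distance at least $3D$.

For $k\in[K]$, replace $z_k$ by an independent set of twins $z_{k,c}$ indexed by $c\in[m]^a$, and do the same for $z'_k$. The resulting graph is the \emph{template}. Its \emph{cells} are these $2K$ large sets and the remaining single vertices. A singleton cell has one \emph{port}, namely itself. The ports of a large cell are its $am$ hyperplanes $\{c:c_i=j\}$.

\subsection{Pieces and links}
Take a tree of \emph{types} with one type at level $\ell$, in which each type at level $i\ge2$ has $b$ predecessors at level $i-1$. A \emph{piece} of one of these types is a copy of an induced subgraph of the template:
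\begin{itemize}
\item at level $1$, it consists of $L_0\cup L_1$ and is called an \emph{entry};
\item at level $i$ with $1<i<\ell$, it consists of $L_i$;
\item at level $\ell$, it consists of all levels from $\ell$ on and is called a \emph{head}.
\end{itemize}
The type of a cell or port is its position in its piece together with the type of that piece. There are $E=b^{\ell-1}$ entry types, and the number of cell types is at most
\[
 (r_0+1)E+E\sum_{i\ge2}r_0^ib^{1-i}+r_0^{5D+2}\le5pE.
\]

Partition the cell types into at most $\lceil5pE/b\rceil$ groups of size at most $b$. For each group introduce one more type of piece, a \emph{filler}. This is a bipartite graph with two sides labelled by $[r]$, whose edges are chosen below. Its ports are the residue classes in either side modulo each of $10p,10p+1,\ldots,20p$. A filler has at most $p^3$ ports, and the least common multiple of these moduli exceeds $r$. Consequently:
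\begin{itemize}
\item[(P)] Every port is independent. For any distinct vertices $u,v$, some port contains $u$ and not $v$.
\end{itemize}

There are at most $E$ types of filler ports; assign them to distinct entry types. Assign the port types of cells to entry types as well, keeping each family of $m$ parallel hyperplanes together. We can do so with at most $5ap$ singletons or families at each entry type.

An \emph{assembly} is a collection of pieces joined by \emph{links} according to the following rules.
\begin{enumerate}
\item[(A1)] For two adjacent types in the tree, each piece of either type has $f$ links to pieces of the other. Each link adds the template edges between the two levels.
\item[(A2)] Each port has $2p$ links to entries of its assigned type, and each entry has $2p$ links to ports of each type assigned to it. Each link joins the port completely to $L_1$ of the entry.
\item[(A3)] Each cell has $p$ links to first sides, and $p$ links to second sides, of fillers of its group. Each side of a filler has $p$ links to cells of each type in its group. Each link joins the cell completely to an initial segment of that side, of length depending only on the cell type.
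\end{enumerate}

\begin{lemma}[Regularity]\label{lem:regular}
The segment lengths and the filler edges can be chosen so that every assembly is $r$-regular.
\end{lemma}
\begin{proof}
Before (A3), all vertices of a cell have the same degree. It is congruent to $r_0$, and so to $r$, modulo $2p$. Filler ports contribute at most $2p(r/(10p)+1)$ to it, and everything else contributes at most $m^{2a}$. It is therefore less than $r$, and we let the segment length be the deficiency divided by $2p$.

Vertex $i$ of either side of a filler now has the same number $\epsilon_i$ of external edges, where
\[
 1\le\epsilon_i\le pbm^a+2p(10p+1)r_0\le\sqrt r.
\]
Since $(\max\epsilon_i)^2\le\sum\epsilon_i$, the Gale--Ryser theorem gives a subgraph of $K_{r,r}$ with degrees $\epsilon_i$ on both sides. Take the filler to be its bipartite complement.
\end{proof}

Let $\GG$ be the infinite assembly whose pieces and links form a tree. It covers every connected assembly, and each link cuts it into two \emph{branches}. It has two kinds of symmetry.
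\begin{enumerate}
\item[(S1)] Branches attached to one piece by links of the same description are isomorphic and can be permuted.
\item[(S2)] A permutation of the values of one coordinate in a large cell extends to an automorphism that moves only this cell and the branches attached to its ports.
\end{enumerate}
For (S2), note that such a permutation is an automorphism of the head taking each port to a parallel one. Parallel ports are linked in the same way to the same entry type. The extension is therefore built piece by piece along the tree, using a further coordinate permutation whenever a large cell is entered through a port.

\subsection{Switches and a finite quotient}
A \emph{state} of a head is a pair $(x,\xi)\in\{0,\ldots,m\}^S\times\{0,1\}$, where $x=(x_{k,i})$ is indexed by $[K]\times[a]$. It prescribes the following switches.
\begin{itemize}
\item For $k\in[K]$ and each $c$ outside the box $[x_{k,1}]\times\cdots\times[x_{k,a}]$, replace $y_kz_{k,c},\,y'_kz'_{k,c}$ by $y_kz'_{k,c},\,y'_kz_{k,c}$.
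\item If $\xi=0$, replace $y_0z_0,\,y'_0z'_0$ by $y_0z'_0,\,y'_0z_0$.
\end{itemize}
These switches preserve all degrees and property (P). The \emph{site} of a head is the set of vertices that can take part in them.

To \emph{augment} an assembly, include both the old and the new edges in every head. Distances between vertices or sites of an assembly will always be measured in its augmentation, so they do not depend on the states. Let $\lambda$ be the distance from $o$ in the augmented template. The placement of the spare edges ensures that $\lambda=i$ on $L_i$ for $i\le D$, and that
\begin{equation}\label{eq:lambda}
 \lambda(z'_k)=\lambda(y_k)+1,\qquad \lambda(y'_k)=\lambda(z_k)+1.
\end{equation}
Moreover, $y_0$ is the only neighbor of $z'_0$ with smaller $\lambda$. In particular, $\lambda\le D+1$ on a site, and a site has diameter at most $2D+2$.

The \emph{skeleton} of an augmented assembly has one node for each cell and each filler. It has one edge for each pair of adjacent nodes within a piece, and one for each pair joined by a given link. By (A1)--(A3), its maximum degree is at most
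\begin{equation}\label{eq:growth}
 m^2bf\le f^{1.01}.
\end{equation}

\begin{lemma}[A small finite assembly]\label{lem:finite}
There is a finite connected assembly $G_0$ of order $n\le f^{75D}$ such that the covering $\GG\to G_0$ is injective on every ball of radius $10D$. In particular, $G_0$ is simple in every choice of states.
\end{lemma}
\begin{proof}
Each rule has the same multiplicity at its two ends. Hence there is an assembly with one piece of each type, if loops and multiple edges are allowed. It has fewer than $f^D$ vertices and links, because $E\le m^{10D}$ and $r\le m^{100D}$.

The matrices $A=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $B=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ freely generate a free group, and so do the matrices $B^{-j}AB^j$ for $j\ge1$. Orient the links and label the $j$th by $B^{-j}AB^j$, whose entries have absolute value at most $f^{3D}$. By~\eqref{eq:growth}, the skeleton has at most $f^{22D}$ closed walks of length at most $20D$. The product of the labels along such a walk has entries bounded by $f^{70D^2}$. If it is not the identity, it is the identity modulo at most $f^D$ primes. So there is a prime $q\le f^{24D}$ modulo which all these nontrivial products remain nontrivial.

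Take one copy of each piece for each element of $\mathrm{SL}_2(\mathbb F_q)$, and let each link multiply the index by its label. Let $G_0$ be a component of this assembly. Suppose two vertices of $\GG$ within distance $20D$ have the same image. A shortest path between them projects to a closed walk whose product is trivial modulo $q$, hence trivial. Its sequence of links therefore cancels completely, and the two vertices coincide.
\end{proof}

\section{The effect of one site}\label{sec:site}
Fix a head $Z$ of $\GG$, and let $e=y_0z_0$ denote its distinguished edge. The \emph{cone} $Q$ of $Z$ consists of the pieces reached from $Z$ by following (A1) links to successively lower levels. Let $P$ be a port linked to an entry of $Q$ by (A2), let $u\in P$, and let $B$ be the branch at this link that contains $Z$. Write $\GG_x$ for the graph in which $Z$ has state $(x,1)$ and no other head is switched, and put
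\[
 \psi(x)=\eff(\GG_x,u,e).
\]

The function $\lambda$ is defined on $Q$ by the template. We extend it to the branches attached to $Q$. If a branch contains a port linked to an entry of $Q$, put $\lambda=0$ on that port and $\lambda=-1$ on the rest of the branch. Every other branch is attached to vertices of $Q$ with a common value of $\lambda$, and we give it that value throughout. Then $\lambda$ changes by at most one along each edge of the augmentation. Since $\lambda(u)=0$, the triple $(\GG_x,u,e)$ is remote.

\begin{lemma}[Isolation]\label{lem:isolate}
Switch some heads other than $Z$, in such a way that each switched site in $B$ is at distance more than $D$ from $u$ or from the site of $Z$. Then changing the state of $Z$ from $(x,0)$ to $(x,1)$ changes the $F$-degree of $u$ by $\psi(x)$. It does not change the $F$-degree of any vertex outside $B\cup P$.
\end{lemma}
\begin{proof}
Call the sum of $\lambda$ over the ends of an edge its \emph{weight}. By~\eqref{eq:lambda}, the edge $e$ has weight $\rho$, the edge $y_0z'_0$ has weight at least $\rho$, and $y'_0z_0$ and $y'_0z'_0$ have weight greater than $\rho$. A vertex $w\notin B\cup P$ has $\lambda(w)=-1$, so all four edges have $\sigma(w,\cdot)>\rho$. The last assertion follows from Lemma~\ref{lem:core}(ii).

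Now consider a subgraph $I$ with $\beta(I,u)\ne0$, in either state. It has no edge of weight greater than $\rho$. All edges at $z'_0$ other than $y_0z'_0$ have such a weight, so Lemma~\ref{lem:core}(i) also excludes $y_0z'_0$. The change at $u$ is therefore $\sum_{I\ni e}\beta(I,u)$.

By Lemma~\ref{lem:core}(iii), a subgraph contributing to this sum has no vertex with $\lambda=-1$. It thus lies in $B\cup P$, and $P$ is independent. It contains $u$ and $e$ and has diameter at most $D$, so it avoids the other switched sites in $B$. The same reasoning applies in $\GG_x$. The two graphs therefore have the same contributing subgraphs.
\end{proof}

\begin{lemma}[Dependence on all coordinates]\label{lem:poly}
The function $\psi$ is a rational polynomial of degree at most $2\Delta$ in each variable. One of its monomials involves all $S$ variables.
\end{lemma}
\begin{proof}
Fix all variables except $x_{k,i}$, and replace the factor $[x_{k,i}]$ of the box by an arbitrary set $A\subseteq[m]$. Every edge that varies with $A$ is incident with $y_k$ or $y'_k$, and its presence depends on one entry of the indicator vector of $A$. A copy of $F$ contains at most $2\Delta$ such edges. The effect is therefore a multilinear polynomial of degree at most $2\Delta$ in this vector. By (S2), applied to both $z_k$ and $z'_k$, it is symmetric. So it is a polynomial of degree at most $2\Delta$ in $|A|$. Interpolation on the grid gives the first assertion.

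Let $x\in\{0,1\}^S$. By Lemma~\ref{lem:core}(iii), deleting the vertices with $\lambda=-1$ does not change $\psi(x)$. We then apply Lemma~\ref{lem:fixed} four times, each time permuting equivalent objects in cycles of length $p$.
\begin{enumerate}
\item The remaining branches attached to $Q$, other than the ports linked to its entries, occur in isomorphic families of size $f-1$, $2p$ or $p$, by (S1). Remove them.
\item At each entry, the copy of $o$ and the vertices of the linked ports are now pairwise nonadjacent twins. Their number is $1$ modulo $p$. Keep one of them, choosing $u$ at its own entry.
\item Each piece of $Q$ above level $1$ now has $bf$ isomorphic branches at lower levels. Along the chain of pieces from $Z$ to $u$, remove the $bf-1$ branches that do not contain $u$.
\item In each large cell, the $m^a-1$ vertices with $c\ne(1,\ldots,1)$ are now twins. Remove them.
\end{enumerate}
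Let $X$ be the set of edges $y_kz_k$ whose box is empty. What remains is $\Theta$, with $u$ in place of $o$ and with each edge of $X$ switched against its spare edge. Within distance $D$ of $u$, this graph looks like $H-X$ with trees attached. Hence
\[
 \psi(x)\equiv\eff(H-X,o,e)\pmod{p^{\nu_0+1}}.
\]
By Lemma~\ref{lem:witness}, this is nonzero exactly when $x=(1,\ldots,1)$. So the alternating sum of $\psi$ over $\{0,1\}^S$ is nonzero. That sum annihilates every monomial which omits a variable.
\end{proof}

We draw states from the set
\[
 \Omega=\bigl(\{0,\ldots,2\Delta\}\cup\{p,\ldots,p+2\Delta\}\bigr)^S\times\{0,1\}.
\]

\begin{lemma}[Anticoncentration]\label{lem:anti}
Let $M\ge p^D$, and let $\Psi_1,\ldots,\Psi_M:\Omega\to\mathbb Z$. Suppose each $\Psi_j(x,1)-\Psi_j(x,0)$ is a polynomial with the properties in Lemma~\ref{lem:poly}. If $\omega_1,\ldots,\omega_M$ are independent and uniform on $\Omega$, then $\sum_j\Psi_j(\omega_j)$ takes any given value with probability at most $2p^{-S}$.
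\end{lemma}
\begin{proof}
Put $\chi_j(\theta)=\mathbb E\exp(2\pi i\theta\Psi_j(\omega_j))$. By Fourier inversion and H\"older's inequality, it suffices to show that $\int_0^1|\chi_j|^M\le2p^{-S}$ for each $j$.

Let $\psi_0$ be the polynomial belonging to $\Psi_j$. For $s\in[S]$, put
\[
 \psi_s(x)=\psi_{s-1}(x+p\mathbf e_s)-\psi_{s-1}(x),
\]
where $\mathbf e_s$ is the $s$th unit vector. None of these polynomials is zero. Indeed, take a monomial of $\psi_0$ that involves every variable and is maximal under divisibility. Lowering all its exponents by one gives a monomial of $\psi_S$.

Let $w_s$ be the least valuation of a coefficient of $\psi_s$. The definition gives $w_0<w_1<\cdots<w_S$. The reduction of $p^{-w_s}\psi_s$ modulo $p$ is nonzero and has degree at most $2\Delta$ in each variable. So $\psi_s$ takes a value $A_s$ of valuation $w_s$ on $\{0,\ldots,2\Delta\}^S$. This value is a signed sum of $2^s$ integers $\psi_0(x)$ with $(x,1)\in\Omega$.

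Write $\|\cdot\|$ for the distance to the nearest integer. Let $W\subseteq\mathbb R/\mathbb Z$ be the set of $\theta$ with $\|\theta A_s\|<1/(2p)$ for all $s$. Consider its translates by $\sum_{s=0}^St_sp^{-w_s-1}$, where $0\le t_s<p$. If $s$ is the largest index at which two digit sequences differ, then $A_s$ times the difference of the two shifts is a nonzero multiple of $1/p$ modulo $1$. The translates are therefore disjoint, and $W$ has measure at most $p^{-S}$.

For $\theta\notin W$, some $(x,1)\in\Omega$ has $\|\theta\psi_0(x)\|\ge\eta:=2^{-S}/(2p)$. Pair the states $(x,0)$ and $(x,1)$, and use $\cos\pi\eta\le1-2\eta^2$. By~\eqref{eq:sizes},
\[
 |\chi_j(\theta)|\le1-\frac{4\eta^2}{|\Omega|}
 \le1-\frac{(20\Delta)^{-S}}{2p^2}\le1-p^{-K-3}.
\]
Thus $|\chi_j|^M\le\exp(-p^{D-K-3})\le p^{-S}$ outside $W$.
\end{proof}

\section{Random switching at large diameter}\label{sec:random}
\begin{proof}[Proof of Theorem~\ref{thm:large}]
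Take $G_0$ from Lemma~\ref{lem:finite}. Declare each head \emph{active} independently with probability $\alpha=f^{-0.85D}$. Give the active heads independent uniform states in $\Omega$, and leave the others unswitched. The resulting graph $G$ is simple and $r$-regular. We bound the probability that two given vertices $u\ne v$ have the same $F$-degree.

By (P), choose a port $P$ containing $u$ and not $v$. Lift $u$, $P$ and all random choices to $\GG$. The vertex $v$ has at most one lift within distance $10D$ of $u$, and this lift is not in $P$. The sites within distance $D$ of $u$ lie in the ball of radius $3D+2$. They therefore belong to distinct heads of $G_0$, and their random choices are independent.

\smallskip\noindent\emph{Step 1: a branch with no nearby active site.}
The links at $P$ lead to $2p$ disjoint branches, at least $2p-1$ of which avoid the lift of $v$ just mentioned. By~\eqref{eq:growth}, at most $f^{0.82D}$ sites are within distance $0.8D$ of $u$. So, except with probability at most $f^{-0.03D(2p-1)}$, one of these $2p-1$ branches has no active site within that distance.

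\smallskip\noindent\emph{Step 2: many usable heads.}
Put $t=\lfloor D/4\rfloor$. In any of the $2p$ branches, following (A1) links upward from the entry leads to $f^{t-1}$ pieces $Y$ of level $t$. Every vertex of $Y$ is at distance $t$ from $u$. Let $B_Y$ be the branch containing $Y$ that is cut off by the last link followed. Continuing upward from $Y$ leads to $f^{\ell-t}$ heads, whose sites are within distance $D$ of $u$.

Call $Y$ \emph{good} if exactly one active site in $B_Y$ is within distance $D$ of $u$, and this site belongs to one of those heads. Denote that head by $Z_Y$. The number of sites of $B_Y$ within distance $D$ of $u$ is at most $2r_0^tf^{1.01(D-t)}\le f^{0.8D}$. Hence $Y$ is good with probability at least $\alpha f^{\ell-t}/2$.

These events are independent, and the expected number of good pieces in a branch is at least $f^{0.05D-1}/2$. By Chernoff's inequality, all $2p$ branches have at least $f^{0.04D}\ge p^D$ good pieces, except with probability at most $2p\exp(-f^{0.04D})$.

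\smallskip\noindent\emph{Step 3: separation.}
Condition on a set of active heads for which both steps succeed, and let $B$ be a branch given by Step~1. Call the heads $Z_Y$, for good $Y$ in $B$, \emph{selected}. Condition also on the states of all other heads of $G_0$.

Fix a selected head $Z_Y$, and consider another active site in $B$ within distance $D$ of $u$. It lies outside $B_Y$, so every path to it from the site of $Z_Y$ meets $Y$. Such a path has length at least
\[
 (\ell-t)+(0.8D-t)>D.
\]
Thus Lemma~\ref{lem:isolate} applies to $Z_Y$, and no copy of $F$ meets two selected sites.

All vertices of selected sites are within distance $D+1$ of $u$. If $v$ is farther than $2D+1$ from $u$, they do not affect its $F$-degree. Otherwise both $F$-degrees can be computed in the ball of radius $10D$ about $u$ in $\GG$, where $v\notin B\cup P$. In either case,
\[
 d_F^G(u)-d_F^G(v)=\text{constant}+\sum_Y\Psi_Y(\omega_Y),
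\]
where $\omega_Y$ is the state of $Z_Y$ and $\Psi_Y$ is integer-valued. By Lemmas~\ref{lem:isolate} and~\ref{lem:poly}, these functions satisfy the hypothesis of Lemma~\ref{lem:anti}.

Since $S\ge3\cdot10^6D$ and $f\le p^{4000}$, the total probability of a collision is at most
\[
 f^{-0.03D(2p-1)}+2p\exp(-f^{0.04D})+2p^{-S}<f^{-150D}\le n^{-2}.
\]
By the union bound, some outcome $G$ is $F$-irregular. As $F$ is connected, every component of $G$ is also $F$-irregular. A component has more than one vertex, so it contains a copy of $F$, and $r\in\Spec(F)$.
\end{proof}

\section{A threshold polynomial in the order}\label{sec:order}
The notation of Sections~\ref{sec:reach}--\ref{sec:random} is no longer in force. Let $F$ be a non-star of girth $g$, with $g=\infty$ for a tree. For a rooted graph $T$, write $\hom_u(T,R)$ for the number of homomorphisms to $R$ sending the root to $u$. Only connected $T$ with $k\le200$ vertices will occur, and all implied constants are absolute.

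\subsection{The auxiliary graph}
We use the following finite input. In~\cite{Z} it is derived from seed graphs verified by exact computation.

\begin{lemma}[{Zhang \cite[Lemmas 4.3 and 10.2]{Z}}]\label{lem:seeds}
For every $L$ there are $L$ regular graphs of a common order and degree whose vertices, taken together, have pairwise distinct $K_3$-degrees. There are also $L$ regular graphs of a common order and degree whose vertices have equal $K_3$-degrees and pairwise distinct $C_4$-degrees.
\end{lemma}

Let $\Gamma$ be an elementary abelian $2$-group of order $2s$, with a subgroup $\Gamma_0$ of order $s$. Put $S_1=\Gamma_0\setminus\{0\}$, and obtain $S_0$ by replacing one element of $S_1$ by an element outside $\Gamma_0$. For $3\le k\le6$, consider the solutions of $\gamma_1+\cdots+\gamma_k=0$ with $j$ specified terms in $S_1$ and the others in $S_0$. By inclusion--exclusion, their number is
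\[
 s^{k-1}-(2k-j)s^{k-2}+O(s^{k-3}).
\]
Fix an absolute constant $s$ for which this is strictly increasing in $j$.

Let $Y_n$ be the graph on $[n]\times\Gamma$ in which $(x,\gamma)$ and $(x',\gamma')$ are adjacent when $\gamma+\gamma'$ lies in $S_1$ if $x+x'>n$, and in $S_0$ otherwise. It is $(s-1)n$-regular, and its rooted counts depend only on the position $x$. Moving the root from $x$ to $x+1$ changes the rule only on edges from the root to position $n-x$, where $S_0$ becomes $S_1$. Therefore
\begin{equation}\label{eq:ramp}
\begin{aligned}
 |\hom_x(T,Y_n)-\hom_{x'}(T,Y_n)|&=O(n^{k-2}|x-x'|),\\
 |\hom_x(C_k,Y_n)-\hom_{x'}(C_k,Y_n)|&\ge n^{k-2}|x-x'|\qquad(3\le k\le6).
\end{aligned}
\end{equation}

Take graphs $H_{\gamma,\gamma'}$ indexed by $\Gamma^2$ from Lemma~\ref{lem:seeds}, using the second family if $g=4$ and the first otherwise. Let them have vertex set $[q]$ and degree $w_0$. Put $a=\lceil r^{2/7}\rceil$, and let $b$ be the least even positive integer such that, with $N=4s^2qab$,
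\[
 t:=N-1-r-q(s-1)(a+b)-w_0\ge0.
\]
Then $b=\Theta(r^{5/7})$ and $t=O(a)$. Let $Z$ be a $t$-regular graph on $[b]$ whose edges join integers differing by $O(a)$. To obtain one, cut $[b]$ into intervals of even length greater than $t$ and of order $O(a)$, and place a $t$-regular graph on each.

The graph $R$ has vertices $(x,\gamma;y,\gamma';\zeta)\in V(Y_a)\times V(Y_b)\times[q]$ and four kinds of edges.
\begin{itemize}
\item An $\mathsf X$-edge follows an edge of $Y_a$, fixes $(y,\gamma')$, and allows any $\zeta$ at both ends.
\item A $\mathsf Y$-edge follows an edge of $Y_b$, fixes $(x,\gamma)$, and allows any $\zeta$ at both ends.
\item A $\mathsf Z$-edge changes only $y$, along an edge of $Z$.
\item An $\mathsf H$-edge changes only $\zeta$, along an edge of $H_{\gamma,\gamma'}$.
\end{itemize}
The kinds are disjoint, since $0\notin S_0\cup S_1$. Thus $R$ is regular of degree $N-1-r=\Theta(b)$. For large $r$, its complement $G$ is $r$-regular, has diameter two, and has order $r+O(r^{5/7})$.

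\subsection{Differences of rooted counts}
Fix distinct vertices $u,v$, and put $\delta_T=\hom_u(T,R)-\hom_v(T,R)$. This is zero when $T$ is a tree.

\begin{lemma}[Three scales]\label{lem:scales}
Let $T$ have $k$ vertices and contain a cycle.
\begin{enumerate}
\item[(i)] Suppose $u,v$ have the same $x$ and $y$. Then $\delta_T=O(b^{k-3})$, and $\delta_T=O(b^{k-4})$ if $T$ is triangle-free. If $g\ne4$, then $|\delta_{C_3}|\ge1$. If $g=4$, then $\delta_{C_3}=0$ and $|\delta_{C_4}|\ge1$.
\item[(ii)] Suppose they have the same $y$ and their $x$-coordinates differ by $\mu\ge1$. Then $\delta_T=O(ab^{k-3}\mu)$. This improves to $O(a^2b^{k-4}\mu)$ if $T$ is triangle-free, and to $O(ab^{k-4}\mu)$ if its girth is at least five. Also $|\delta_{C_k}|=\Theta(a^{k-2}\mu)$ for $k=3,4$.
\item[(iii)] Suppose their $y$-coordinates differ by $\mu\ge1$. Then $\delta_T=O(b^{k-2}\mu)$, and $|\delta_{C_k}|=\Theta(b^{k-2}\mu)$ for $3\le k\le6$.
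\end{enumerate}
\end{lemma}
\begin{proof}
A homomorphism colors each edge of $T$ by the kind of its image. We treat separately each coloring that occurs. Contract the $\mathsf Z$-edges, keep only the $\mathsf H$-edges, and merge parallel edges. Call the coloring \emph{plain} if the result is a forest. For a plain coloring, the number of choices of the $\zeta$-coordinates is a constant, because all $H_{\gamma,\gamma'}$ have the same order and degree. By translation in $\Gamma^2$, its contribution depends only on the coordinates $x,y$ of the root.

A coloring that is not plain has a cycle of $\mathsf H$- and $\mathsf Z$-edges containing at least three $\mathsf H$-edges. Two of these extend to a spanning tree, and three do if $T$ is triangle-free. Such a coloring contributes $O(b^{k-3})$, or $O(b^{k-4})$ respectively. For $C_3$ and $C_4$, a single $\mathsf Z$-edge cannot close the cycle, so only the all-$\mathsf H$ coloring is not plain. It contributes twice the $C_k$-degree in $H_{\gamma,\gamma'}$, plus a constant. This proves (i).

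For (ii), it remains to consider plain colorings. Let $T'$ be obtained by contracting all edges other than the $\mathsf X$-edges and merging parallel edges. Say $T'$ has $i$ vertices and a spanning forest of the $\mathsf X$-edges has $j-1$ edges, so $i\le j$. The contribution is $\hom_x(T',Y_a)$ times a factor $O(b^{k-j})$ independent of $x$. Its difference vanishes unless $T'$ has a cycle, and is then $O(a^{i-2}b^{k-j}\mu)$ by~\eqref{eq:ramp}. If $j$ is less than the girth of $T$, the $\mathsf X$-edges form a forest, so a cyclic $T'$ has $3\le i\le j-1$. Since $a^2\le b$, the three upper bounds follow. For $C_3$ and $C_4$ the all-$\mathsf X$ coloring dominates, by~\eqref{eq:ramp}.

For (iii), the all-$\mathsf Y$ coloring contributes $q^{k-1}\hom_y(T,Y_b)$. We claim that every other coloring contributes $O(a^2b^{k-3}\mu)$ to $\delta_T$. Since $a^2=o(b)$, this and~\eqref{eq:ramp} suffice.

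If at least two edges are not $\mathsf Y$-edges, a spanning tree through two of them bounds the whole contribution by $O(a^2b^{k-3})$. If the only such edge $e$ has kind $\mathsf X$ or $\mathsf H$, the contribution is a constant of order $O(a)$ times $\hom_y(T/e,Y_b)$, and~\eqref{eq:ramp} applies. Finally, suppose it has kind $\mathsf Z$. The contribution is then a sum, over the $y$-coordinates of the vertices, of a bounded function of which edge sums exceed $b$. Match the terms for the two roots by keeping the other coordinates fixed. If $e$ meets the root, instead move its other end by a bijection between the two $Z$-neighborhoods. Coordinates move by $O(\mu+a)$, so matched terms differ only when an unmoved vertex has one of $O(\mu+a)$ coordinates. There are $O(a(\mu+a)b^{k-3})$ such terms.
\end{proof}

\subsection{Leading terms in the complement}
\begin{proof}[Proof of Theorem~\ref{thm:order}]
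For $o\in V(F)$, map $o$ to $u$ and the other vertices of $F$ independently and uniformly to $V(R)$. The map is an embedding in $G$ unless some pair has equal images or some edge of $F$ is mapped to an edge of $R$. The probability of avoiding all these events, summed over $o$, is $|\operatorname{Aut}F|\,N^{1-h}d_F^G(u)$.

Apply inclusion--exclusion to sets of fewer than $200$ events. By the Bonferroni inequalities, the error is at most the total probability of the sets of exactly $200$ events. Such a set involves at least $100$ distinct pairs, which contain a forest with $12$ edges. Its probability is therefore $O(a^{-12})=O(r^{-24/7})$. Including these error terms, there are $O(h^{401})$ terms altogether.

For a set of fewer than $200$ events, consider the component of $o$ in the graph formed by its pairs. Contract the equalities and merge parallel edges. If a loop appears, the term is zero. Otherwise we obtain a rooted graph $T$ on $k$ vertices, after losing $i$ vertices by contraction. The difference between the terms at $u$ and at $v$ is
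\begin{equation}\label{eq:term}
 \pm N^{1-k-i}\delta_T\,\pi,
\end{equation}
where $\pi=1$ if there are no events outside this component, and $\pi=O(1/a)$ otherwise. When $i=0$, the graph $T$ is a subgraph of $F$.

Two classes of terms with $\pi=1$ can dominate. The \emph{cycle terms} have $i=0$ and $T=C_g$, and each equals $(-1)^gN^{1-g}\delta_{C_g}$. The \emph{path terms} have $i=1$ and $T=C_3$. When $F$ is triangle-free, their events are exactly the three edges of a four-vertex path and the equality of its ends. Each then equals $N^{-3}\delta_{C_3}$, and such terms exist because $F$ is not a star. The leading class, and the order of each of its terms, are as follows.
\begin{center}
\begin{tabular}{@{}llll@{}}
\toprule
Case of Lemma~\ref{lem:scales}&Girth&Leading class&Order\\
\midrule
(i)&$g\le4$&cycle&$N^{1-g}$\\
(i)&$g\ge5$&path&$N^{-3}$\\
(ii)&$g\le4$&cycle&$N^{1-g}a^{g-2}\mu$\\
(ii)&$g\ge5$&path&$N^{-3}a\mu$\\
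(iii)&$g\le6$&cycle&$N^{1-g}b^{g-2}\mu$\\
(iii)&$g\ge7$&path&$N^{-3}b\mu$\\
\bottomrule
\end{tabular}
\end{center}

In cases (i) and (ii), substituting Lemma~\ref{lem:scales} in~\eqref{eq:term} and using $b/N=\Theta(1/a)$ shows that every other term is smaller by a factor $O(1/a)$. For $g=4$ in case (i), this uses $\delta_{C_3}=0$. In case (iii), a term is $O(\mu r^{-1-\kappa})$ with $\kappa=2(k-2)/7+i$. Cycle terms have $\kappa\le8/7$ if $g\le6$ and $\kappa\ge10/7$ if $g\ge7$, while path terms have $\kappa=9/7$. Every other term is therefore smaller by a factor $O(r^{-1/7})$. The Bonferroni error terms are smaller by this factor in all cases.

The leading terms are equal and nonzero, so they cannot cancel one another. The rest is at most $O(h^{401}r^{-1/7})$ times one leading term. If $r\ge h^{C_2}$ with $C_2$ large enough, this ratio is less than one, and $d_F^G(u)\ne d_F^G(v)$.
\end{proof}

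\section{Proof of the polynomial regularity threshold}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $D\ge10^7$, apply Theorem~\ref{thm:large}. Otherwise
\[
 h\le1+\Delta+\cdots+\Delta^D\le\Delta^{10^7},
\]
and Theorem~\ref{thm:order} applies to every $r\ge\Delta^{10^7C_2}$. So any integer $C\ge\max\{C_1,10^7C_2\}$ gives the upper bound. For the lower bound, an $F$-irregular graph with at least two vertices has a vertex of positive $F$-degree. It therefore contains $F$, and its maximum degree is at least $\Delta$.
\end{proof}

\section{Consequences and open questions}
In an $r$-regular graph every $F$-degree is at most $hr^{h-1}$. This bounds the order of an irregular host, so membership of a given $r$ in $\Spec(F)$ can be decided by a finite search. By Theorem~\ref{thm:main}, only the degrees below $\Delta^C$ need to be tested. The whole spectrum is therefore computable from $F$.

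We have not optimized $C$, and the main remaining question is whether $r_F=O(\Delta)$. For patterns of bounded degree, our hosts have order exponential in the diameter of $F$. It would be interesting to know whether hosts of bounded degree and of order polynomial in $h$ always exist.

\end{document}
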